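\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{setup}[lemma]{Setup}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gap}{\vartriangleleft}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Gaps in Boij--S\"oderberg decompositions}
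\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud, Erman and Schreyer gave numerical conditions under which the first term in the Boij--S\"oderberg decomposition of a finite length module comes from a submodule. We prove that a single inequality $d_{i+1}\le e_i$ between consecutive degree sequences suffices. It may occur in any homological position and at any step of the decomposition, and the module may have any dimension. We show that this condition is best possible, and we find the best possible condition for the submodule to split off. In two or more variables, we determine all rays of Betti diagrams on which every module has a filtration realizing its decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and give $S=k[x_1,\dots,x_n]$ its standard grading. For a finitely generated graded $S$-module $M$ with minimal free resolution $(F^M,\phi)$, the Betti diagram $\beta(M)$ records the numbers $\beta_{p,j}(M)=\dim\Tor_p(M,k)_j$. By the theorems of Eisenbud--Schreyer \cite{ES} and Boij--S\"oderberg \cite{BS2}, there is a unique expression
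\begin{equation}\label{eq:BS}
\beta(M)=\sum_{t=0}^s c_t\pi_{d^t},\qquad c_t\in\mathbb Q_{>0},\quad d^0<d^1<\dots<d^s,
\end{equation}
in terms of the pure diagrams of a chain of degree sequences (see \S\ref{sec:background}).

As in \cite{EES}, a submodule $M'\subset M$ is \defi{cleanly embedded} if all the maps $\Tor_p(M',k)\to\Tor_p(M,k)$ are injective. Equivalently, $F^{M'}$ is a termwise split subcomplex of $F^M$. We say that $M$ \defi{realizes its decomposition} if there are cleanly embedded submodules $0=M^0\subset\dots\subset M^{s+1}=M$ with $\beta(M^{t+1}/M^t)=c_t\pi_{d^t}$. Our subject is the following question of Eisenbud, Erman and Schreyer \cite[Question~1.2]{EES}.

\begin{question}\label{q:main}
Which modules realize their decompositions? Which have a cleanly embedded submodule with diagram $c_0\pi_{d^0}$?
\end{question}

Their main result \cite[Theorem~1.3]{EES}, in its corrected form, produces such a submodule when $n\ge2$, the module $M$ has finite length, and
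\begin{equation}\label{eq:EES}
d^0_2\le d^1_1\qquad\text{and}\qquad d^0_p\le d^1_2+p-1\quad\text{for all }p>2.
\end{equation}
The submodule is a summand if in addition $d^0_n-n<d^1_1$. They ask in \cite[Remark~6.4]{EES} for a result on modules of positive dimension.

We remove the finite length hypothesis and all the upper bounds in \eqref{eq:EES}, and we allow the remaining inequality to occur anywhere. Say that there is a \defi{gap} between two degree sequences, and write
\[
d\gap e,\qquad\text{if $d<e$ and, for some $0\le i<n$, $d_{i+1}$ is finite and $d_{i+1}\le e_i$.}
\]

\begin{theorem}[A submodule at every gap]\label{thm:main}
Let $M$ be any finitely generated graded $S$-module, with decomposition \eqref{eq:BS}. Suppose that $d=d^t$ and $e=d^{t+1}$ satisfy $d\gap e$.
\begin{enumerate}
\item There is a unique cleanly embedded submodule $M'\subset M$ with
\[
\beta(M')=c_0\pi_{d^0}+\dots+c_t\pi_{d^t}.
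\]
\item The submodule $M'$ is a direct summand provided that
\begin{equation}\label{eq:split}
e_1=\infty,\qquad\text{or}\qquad d_n<\infty\ \text{ and }\ \bigl(d_n-n<e_1\ \text{ or }\ d_{n-1}-n<e_0\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:filtration}
Cut the chain $d^0<\dots<d^s$ into blocks at its gaps. Then $M$ has a filtration by cleanly embedded submodules whose successive quotients have as diagrams the sums of the terms of \eqref{eq:BS} in the successive blocks. In particular, if $d^0\gap\dots\gap d^s$, then $M$ realizes its decomposition.
\end{cor}

\begin{example}
Let $n=3$. The pair $(0,1,2,a)\gap(0,2,3,a)$ satisfies \eqref{eq:EES} only for $a\le5$, while Theorem~\ref{thm:main} applies for all $a\geq 4$. It also applies to $(0,2,3,4)\gap(0,2,4,5)$, where the gap is at $i=2$, and to $(0,2,3,4)\gap(0,2,\infty,\infty)$, where the module has dimension at least two.
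\end{example}

The first term of \eqref{eq:BS} splits off for elementary reasons in two cases. If $d^0_1=\infty$, then $M$ is free. If $d^0=(a,a+1,\dots,a+n)$, then the socle of $M$ in degree $a$ is the required summand \cite[\S1]{EES}. Apart from these, Theorem~\ref{thm:main} gives every pair $(d^0,d^1)$ that forces either conclusion.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d<e$ be degree sequences such that $d_1<\infty$ and $d$ is not of the form $(a,a+1,\dots,a+n)$.
\begin{enumerate}
\item If $d\gap e$ fails, then some module with $(d^0,d^1)=(d,e)$ has no submodule with diagram $c_0\pi_d$.
\item If \eqref{eq:split} fails, then some module with $(d^0,d^1)=(d,e)$ has a cleanly embedded submodule, but no direct summand, with diagram $c_0\pi_d$.
\end{enumerate}
When $e_n<\infty$, these modules can be chosen of finite length.
\end{theorem}

One can also take the whole chain into account. Call a step $d<e$ \defi{free} if $d_1=\infty$. Say that it has \defi{type L} if $d$ and $e$ both have the form $(*,a+1,\dots,a+n)$ for one integer $a$, and \defi{type R} if both have the form $(a,\dots,a+n-1,*)$. The next result answers the first part of Question~\ref{q:main} as far as it can be answered from $\beta(M)$ up to a scalar.

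\begin{theorem}[Classification of rays]\label{thm:rays}
Let $n\ge2$, and let $D=\sum_{t=0}^sc_t\pi_{d^t}$ with $c_t\in\mathbb Q_{>0}$ and $d^0<\dots<d^s$. The following are equivalent.
\begin{enumerate}
\item Every module whose diagram is a positive multiple of $D$ realizes its decomposition.
\item Each step $d^t<d^{t+1}$ is a gap, is free, or has type L or R, and no step of type L is immediately followed by one of type R.
\end{enumerate}
\end{theorem}

For modules, the closest earlier result that we know is the theorem of \cite{EES} quoted above; see also the survey \cite[\S2]{ErS2}. The parallel problem for vector bundles has been studied by Erman and Sam \cite{ErS1}, who first apply a Fourier--Mukai transform, and by Anghel and Chindea \cite{AC}, who compare the decomposition with the Harder--Narasimhan filtration.

\subsection*{Application: decompositions of cyclic modules}
Each quotient in Corollary~\ref{cor:filtration} accounts for at least one minimal generator of $M$. This restricts the chains that can occur.

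\begin{cor}\label{cor:cyclic}
The chain of a nonzero module with $r$ generators has at most $r-1$ gaps. In particular, the chain of a graded quotient $S/I$ has no gaps, and it contains sequences of every length from the codimension of $S/I$ to its projective dimension.
\end{cor}

\subsection*{Application: two test diagrams}
Question~6.3 of \cite{EES} asks whether a module must have a cleanly embedded submodule with a pure resolution if its diagram is a multiple of one of
\[
D=\begin{pmatrix}11&15&-&-\\-&10&10&-\\-&-&15&11\end{pmatrix},\qquad
D'=\begin{pmatrix}3&12&15&10&-&-\\-&-&10&15&12&3\end{pmatrix}.
\]

\begin{prop}\label{prop:question}
Every module whose diagram is a positive multiple of $D'$ realizes its decomposition. On the other hand, let $k$ be algebraically closed and $n=3$, and suppose that $mD$ is the diagram of a nonzero module. Then a general module with this diagram has no nonzero cleanly embedded submodule with a pure resolution.
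\end{prop}

\subsection*{A propagation principle and the proof of Theorem~\ref{thm:main}}
A gap makes one differential of $F^M$ block triangular, for degree reasons. We show that this shape spreads to all the other differentials, whatever caused it.

\begin{theorem}[Propagation principle]\label{thm:prop}
Let $\beta'=c_0\pi_{d^0}+\dots+c_t\pi_{d^t}$ be a partial sum of \eqref{eq:BS}, and fix any $0\le i<n$ with $d^t_{i+1}<\infty$. Then $M$ has a cleanly embedded submodule with diagram $\beta'$ if and only if there are graded free summands $F'_i\subset F^M_i$ and $F'_{i+1}\subset F^M_{i+1}$, with generators counted by columns $i$ and $i+1$ of $\beta'$, such that $\phi(F'_{i+1})\subset F'_i$.
\end{theorem}

The idea of starting from a block of one differential comes from \cite{EES}. There the cokernel of the block is resolved, and the upper bounds in \eqref{eq:EES} serve to control its higher syzygies. We work inside $F^M$ instead. We test it against the line bundles on a product of projective lines from which Eisenbud and Schreyer construct supernatural bundles. Truncated Euler characteristics of this kind give the facet inequalities of \cite{ES}; see \cite{EE} for their interpretation by hypercohomology. Indeed, gaps already appear in the description of the facets in \cite[Proposition~2.12]{BS1}. What we add is an analysis of the case of equality.

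The main difficulty arises when $d^t_p=d^{t+1}_p$, since degrees then do not say which generators of $F^M_p$ belong to the submodule. We find them by moving the twists of the line bundle, two at a time.

Section~\ref{sec:background} contains background and two elementary lemmas. The propagation principle is proved in \S\S\ref{sec:balance}--\ref{sec:propagation}, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}. Theorems~\ref{thm:sharp} and~\ref{thm:rays} are proved in \S\ref{sec:beyond}, and the applications in \S\ref{sec:applications}.

\section{Notation and background}\label{sec:background}

Modules are finitely generated and graded, and maps have degree $0$. We write $\mm=(x_1,\dots,x_n)$, $F^*=\Hom(F,S)$, and $M^\vee$ for the graded $k$-dual of $M$. Diagrams have finitely many nonzero entries, all rational.

A \defi{degree sequence} $d=(d_0,\dots,d_n)$ of \defi{length} $\ell=\ell(d)$ consists of integers $d_0<\dots<d_\ell$, with $d_p=\infty$ for all $p>\ell$. Degree sequences are ordered termwise. The only nonzero entries of the pure diagram $\pi_d$ are the numbers $\prod_{q\le\ell,\,q\ne p}|d_p-d_q|^{-1}$ in the positions $(p,d_p)$, $p\le\ell$. For a diagram $D$ we write $D\le d$ if $D_{p,j}=0$ whenever $j>d_p$, and $D\ge d$ if $D_{p,j}=0$ whenever $j<d_p$.

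The \defi{Herzog--K\"uhl equations of order $\ell$} are
\[
\sum_{p,j}(-1)^pD_{p,j}\,j^r=0\qquad(0\le r<\ell).
\]
They hold for $\beta(M)$ exactly when $M$ has codimension at least $\ell$. A diagram supported in the positions $(p,d_p)$ satisfies the equations of order $\ell(d)$ exactly when it is a multiple of $\pi_d$.

A module is \defi{pure of type $d$} if its diagram is a positive multiple of $\pi_d$. It is then Cohen--Macaulay of codimension $\ell(d)$. Pure modules of every type exist over every field \cite[Theorem~0.1]{ES}. The pure diagrams of a chain are linearly independent, and the sequence $d^0$ in \eqref{eq:BS} lists the least degree in each column of $\beta(M)$.

We use the acyclicity lemma \cite{PS} in the following form. Suppose that a complex of vector bundles on a smooth variety lies in homological degrees $0,\dots,\ell$, and that its homology in positive degrees is supported in codimension at least $\ell$. Then that homology vanishes.

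The first lemma is a variant of \cite[Proposition~2.3]{BEKS}, which treats pure modules by the same method.

\begin{lemma}\label{lem:hom}
Let $d<e$. If $A$ has codimension at least $\ell(d)$, $\beta(A)\le d$ and $\beta(B)\ge e$, then every map $A\to B$ is zero.
\end{lemma}

\begin{proof}
Lift the map to $\theta\colon F^A\to F^B$. There is a $p\le\ell(d)$ with $d_p<e_p$, and for this $p$ we have $\theta_p=0$ by degrees. Suppose that $\theta_p=0$ with $1\le p\le\ell(d)$. Then $\theta_{p-1}^*$ takes values in the cocycles of $(F^A_{p-1})^*$. Since $\Ext^{p-1}(A,S)=0$, these vanish if $p=1$, and otherwise lie in degrees at least $-d_{p-2}>-d_{p-1}$. But $(F^B_{p-1})^*$ is generated in degrees at most $-d_{p-1}$. So $\theta_{p-1}=0$, and by induction $\theta_0=0$.
\end{proof}

Put $R_a=H^0(\PP^1,\cO(a))\oplus H^1(\PP^1,\cO(a))$, a space of dimension $|a+1|$. Multiplication by binary forms has the following properties. They are clear on $H^0$, and follow on $H^1$ by Serre duality.
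\begin{enumerate}
\item[(M1)] If $a\ne-1,-2$, then $R_1R_a=R_{a+1}$, and no nonzero element of $R_a$ is killed by $R_1$.
\item[(M2)] If $b\ge0$, and $a\ge0$ or $a+b\le-2$, then $R_b\to\Hom(R_a,R_{a+b})$ is injective.
\end{enumerate}
The \defi{density} of a subspace is its dimension divided by that of the ambient space. The second lemma is a form of the familiar convexity of Hilbert functions of torsion-free modules in two variables.

\begin{lemma}\label{lem:density}
Let $W\ne0$ be a finite dimensional vector space and let $a\ne-1,-2$. Suppose that $U\subset W\otimes R_a$ and $U'\subset W\otimes R_{a+1}$ satisfy $R_1U\subset U'$. Then the density of $U$ is at most that of $U'$. If they are equal, then $U=W'\otimes R_a$ and $U'=W'\otimes R_{a+1}$ for a subspace $W'\subset W$.
\end{lemma}

\begin{proof}
Taking annihilators under Serre duality reduces us to $a\ge0$. Put $U_{-1}=0$, $U_{a+1}=U'$, and $U_b=\{z\in W\otimes R_b: R_{a-b}z\subset U\}$ for $0\le b\le a$. The Koszul complex on a basis of $R_1$ gives exact sequences
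\[
0\to U_{b-1}\to U_b^{\oplus2}\to U_{b+1}\qquad(0\le b\le a).
\]
So $\dim U_b$ is a convex function of $b$ that vanishes at $-1$, and the inequality follows. Equality forces $\dim U_b=(b+1)\dim U_0$ for all $b$. Since $U_b\supset U_0\otimes R_b$, we may then take $W'=U_0$.
\end{proof}

\section{A balance equation}\label{sec:balance}

We will take hyperplane sections, so we need to allow complexes that are not resolutions.

\begin{setup}\label{setup}
Let $d$ be a degree sequence of length $\ell$, with $1\le\ell\le n$. Let $(F,\phi)$ be a bounded complex of free modules $F_p=\bigoplus_jW_{p,j}\otimes S(-j)$, zero for $p<0$, such that $H_p(F)$ has codimension at least $\ell$ for $p>0$. Suppose that
\[
\dim W_{p,j}=\beta'_{p,j}+\beta''_{p,j}
\]
for nonnegative diagrams $\beta'\le d$ and $\beta''\ge d$, where $\beta'$ satisfies the Herzog--K\"uhl equations of order $\ell$. A free summand $F'_p\subset F_p$ has \defi{type $\beta'$} if it has $\beta'_{p,j}$ generators in each degree $j$; we then put $F''_p=F_p/F'_p$. Assume given an index $0\le i<\ell$ and summands $F'_i,F'_{i+1}$ of type $\beta'$ with $\phi(F'_{i+1})\subset F'_i$.
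\end{setup}

A summand of type $\beta'$ agrees with $F_p$ in degrees less than $d_p$. So it equals $F_p$ if $p>\ell$. If $p\le\ell$, it is generated by the $W_{p,j}$ with $j<d_p$ together with a subspace $W'_p\subset W_{p,d_p}$ of dimension $\beta'_{p,d_p}$. Our task is to find these subspaces.

\emph{For the rest of this section we assume that $n=\ell$.} Put
\[
I^-=\{0,\dots,i-1\},\qquad I^+=\{i+2,\dots,\ell\},\qquad I=I^-\cup I^+,\qquad X=(\PP^1)^I.
\]
Multiplication of binary linear forms defines a finite flat surjection $\mu\colon X\to\PP^{\ell-1}$ with $\mu^*\cO(1)=\cO(1,\dots,1)$. For $f\in\ZZ^I$ let $\cL_f=\cO((f_q-1)_{q\in I})$. For a bounded free complex $A$ put
\[
\HH_w(A,f)=\HH^{-w}(X,\mu^*\widetilde A\otimes\cL_f).
\]
Since $\widetilde F$ is exact in positive homological degrees,
\begin{equation}\label{eq:vanish}
\HH_w(F,f)=0\qquad\text{for all $w>0$ and all $f$.}
\end{equation}
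For the unit vector $\epsilon_q\in\ZZ^I$ there is an exact sequence
\begin{equation}\label{eq:euler}
0\to\cL_{f-\epsilon_q}\to\cL_f^{\oplus2}\to\cL_{f+\epsilon_q}\to0.
\end{equation}

By the K\"unneth formula, the cohomology
\[
V_j=H^*(X,\cL_f(-j,\dots,-j))=\bigotimes_{q\in I}R_{f_q-1-j}
\]
has dimension $v_j=\prod_q|f_q-j|$ and lies in the single degree $\kappa_j=\#\{q:f_q<j\}$. The function $(-1)^{\kappa_j}v_j=\prod_q(f_q-j)$ is a polynomial in $j$ of degree $\ell-1$. Hence
\begin{equation}\label{eq:chi}
\sum_{p,j}(-1)^{p-\kappa_j}\beta'_{p,j}v_j=0.
\end{equation}

Consider the spectral sequence for $\HH_*(A,f)$ whose first page is the cohomology of the terms of $\mu^*\widetilde A\otimes\cL_f$. Each generator of $A_p$ of degree $j$ contributes a copy of $V_j$ to column $p$, in total homological degree $p-\kappa_j$. We call this number the \defi{weight} of $(p,j)$. Let $E_w(A)$ be the weight $w$ part of the first page, and let
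\[
B_w(A)\subset Z_w(A)\subset E_w(A)
\]
be the spaces of eventual boundaries and of permanent cycles. Each is the direct sum of its intersections with the columns. With $b_w=\dim B_w$ and $h_w=\dim\HH_w$, we have
\[
\dim Z_w/B_w=h_w,\qquad\dim E_w/Z_w=b_{w-1},
\]
and therefore
\begin{equation}\label{eq:trunc}
b_{w-1}(A)=\sum_{r\ge w}(-1)^{r-w}\bigl(\dim E_r(A)-h_r(A)\bigr).
\end{equation}
Multiplication by a section of $\cL_{f'}\otimes\cL_f^{-1}$ gives a map from the spectral sequence for $f$ to that for $f'$. It preserves $Z_w$ and $B_w$, and it respects the decomposition of the first page by $(p,j)$.

We apply this to the subcomplex and quotient complex
\[
G=[F_0\gets\dots\gets F_{i-1}\gets F'_i\gets F'_{i+1}],\qquad
Q=F/G=[F''_i\gets F''_{i+1}\gets F_{i+2}\gets\cdots].
\]
The twists we need are indexed by the subsets $J\subset I$. Write $J^\pm=J\cap I^\pm$, and set
\[
f^J_q=d_q\pm1\ \text{ for }q\in J^\pm,\qquad f^J_q=d_q\ \text{ for }q\notin J.
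\]
We write $V_j(J)$, $v_j(J)$, and so on, when the twist must be specified. The entries of $f^J$ are weakly increasing. Counting those less than $j$ gives the weight of every pair $(p,j)$ that occurs in $G$ or $Q$ and has $V_j(J)\ne0$:
\begin{equation}\label{eq:weights}
\begin{array}{l|ccc}
 &j<d_p&j=d_p&j>d_p\\ \hline
G,\quad p<i&\ge0&-1&\le-1\\
G,\quad p=i,i+1&\ge0&\ge0&\\
Q,\quad p=i,i+1&&\le1&\le1\\
Q,\quad p>i+1&\ge2&2&\le1
\end{array}
\end{equation}
In the first and last rows, the middle entry occurs only for $p\in J$. For $p\in J$ put
\[
T_p(J)=W_{p,d_p}\otimes V_{d_p}(J).
\]
This is a summand of $E_{-1}(G)$ if $p\in J^-$, and of $E_2(Q)$ if $p\in J^+$. Finally, put $\gamma_p=\beta'_{p,d_p}$ for $p\in I^-$ and $\gamma_p=\beta''_{p,d_p}$ for $p\in I^+$.

\begin{lemma}[Balance equation]\label{lem:balance}
For the twist $f^J$,
\[
b_{-1}(G)+h_0(G)+b_1(Q)=\sum_{p\in J}\gamma_p\,v_{d_p}(J).
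\]
In particular, for $J=\varnothing$ we have
\begin{equation}\label{eq:empty}
B_{-1}(G)=0,\qquad B_0(G)=E_0(G),\qquad Z_1(Q)=0,\qquad Z_2(Q)=E_2(Q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:vanish}, $h_{w+1}(Q)=h_w(G)$ for $w\ge1$, and $h_1(Q)\le h_0(G)$. Adding two instances of \eqref{eq:trunc} thus gives
\[
b_{-1}(G)+h_0(G)+b_1(Q)=\sum_{w\ge0}(-1)^w\dim E_w(G)+\sum_{w\ge2}(-1)^w\dim E_w(Q).
\]
By \eqref{eq:weights}, the right side has the same terms as \eqref{eq:chi}, except at the positions $(p,d_p)$ with $p\in J$. For $p\in J^-$ it omits the term $-\beta'_{p,d_p}v_{d_p}$. For $p\in J^+$ it has the additional term $\beta''_{p,d_p}v_{d_p}$. This proves the equation. If $J=\varnothing$, then $b_{-1}(G)$, $h_0(G)$, $b_1(Q)$ and $h_1(Q)$ all vanish, which is \eqref{eq:empty}.
\end{proof}

For $p\in J$ we define a subspace $U_p(J)\subset T_p(J)$ and a number $u_p(J)$ as follows.
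\begin{itemize}
\item If $p\in J^-$, then $U_p(J)=T_p(J)\cap B_{-1}(G)$, and $u_p(J)$ is its \emph{dimension}.
\item If $p\in J^+$, then $U_p(J)$ is the projection of $Z_2(Q)$ to $T_p(J)$, and $u_p(J)$ is its \emph{codimension}.
\end{itemize}

\begin{lemma}\label{lem:onesided}
For every $J\subset I$,
\[
\sum_{p\in J}u_p(J)\le\sum_{p\in J}\gamma_p\,v_{d_p}(J).
\]
If $J\subset I^+$ or $J\subset I^-$, then equality holds and $\HH_0(G,f^J)=0$.
\end{lemma}

\begin{proof}
The $T_p(J)$ lie in distinct columns, and $b_1(Q)$ is the codimension of $Z_2(Q)$. So $\sum_{J^-}u_p\le b_{-1}(G)$ and $\sum_{J^+}u_p\le b_1(Q)$. The inequality now follows from Lemma~\ref{lem:balance}.

\emph{Suppose that $J\subset I^+$.} Consider the multiplication maps from the twist $f^\varnothing$ to the twist $f^J$. By (M1), their images span $V_j(J)$ unless $j=d_q$ for some $q\in J$. In that case, if $V_j(J)\ne0$, the pair $(p,j)$ has weight $p-q+2$. Weight $0$ would require $p=q-2\ge i$ and $j>d_p$, which does not occur in $G$. Weight $2$ requires $p=q$.

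It follows from \eqref{eq:empty} that, for the twist $f^J$, we have $B_0(G)=E_0(G)$, and $Z_2(Q)$ contains all the summands of $E_2(Q)$ other than the $T_p(J)$. Hence $b_{-1}(G)=h_0(G)=0$ and $b_1(Q)=\sum u_p(J)$. The balance equation gives equality.

\emph{Suppose that $J\subset I^-$.} Now consider the multiplication maps from $f^J$ to $f^\varnothing$. By (M1), they have no common kernel on $V_j(J)$ unless $j=d_q$ for some $q\in J$. In that case, if $V_j(J)\ne0$, the pair $(p,j)$ has weight $p-q-1$. Weight $1$ would require $p=q+2\le i+1$ and $j<d_p$, which does not occur in $Q$. Weight $-1$ requires $p=q$.

It follows from \eqref{eq:empty} that, for the twist $f^J$, we have $Z_1(Q)=0$ and $B_{-1}(G)\subset\bigoplus T_p(J)$. Hence $b_1(Q)=h_1(Q)=0$ and $b_{-1}(G)=\sum u_p(J)$.

It remains to show that $\HH_0(G,f^J)=0$. We use induction on $|J|$, starting from \eqref{eq:empty}. Choose $q\in J$ and let $f=f^{J\setminus\{q\}}$, so that $f^J=f-\epsilon_q$. The connecting maps of \eqref{eq:euler} give a commutative square
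\[
\begin{array}{ccc}
\HH_1(G,f+\epsilon_q)&\longrightarrow&\HH_0(G,f^J)\\
\downarrow&&\downarrow\\
\HH_1(F,f+\epsilon_q)&\longrightarrow&\HH_0(F,f^J).
\end{array}
\]
The top map is surjective because $\HH_0(G,f)=0$. The right map is injective because $\HH_1(Q,f^J)=0$. The lower left group vanishes by \eqref{eq:vanish}. So $\HH_0(G,f^J)=0$, and the balance equation again gives equality.
\end{proof}

We can now identify the missing generators.

\begin{lemma}\label{lem:constant}
For each $p\in I$ there is a subspace $W'_p\subset W_{p,d_p}$ of dimension $\beta'_{p,d_p}$ such that $U_p(\{p\})=W'_p\otimes V_{d_p}(\{p\})$.
\end{lemma}

\begin{proof}
We have $v_{d_p}(\{p\})>0$, and Lemma~\ref{lem:onesided} gives
\begin{equation}\label{eq:single}
u_p(\{p\})=\gamma_p\,v_{d_p}(\{p\}).
\end{equation}
So $U_p(\{p\})$ has the required dimension. It suffices to show that it is stable under all endomorphisms of each tensor factor of $V_{d_p}(\{p\})$, since these generate $\operatorname{End}(V_{d_p}(\{p\}))$. The factor indexed by $p$ has dimension one. Let $q\in I\setminus\{p\}$ and $J=\{p,q\}$.

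The spaces $T_p(\{p\})$ and $T_p(J)$ differ only in the factor indexed by $q$. Multiplication by $R_1$ on that factor carries $U_p(\{p\})$ into $U_p(J)$ if $q\in I^+$, and carries $U_p(J)$ into $U_p(\{p\})$ if $q\in I^-$. By Lemma~\ref{lem:density} and \eqref{eq:single},
\begin{align*}
u_p(J)&\le\gamma_p\,v_{d_p}(J)&&\text{if $J\subset I^+$ or $J\subset I^-$,}\\
u_p(J)&\ge\gamma_p\,v_{d_p}(J)&&\text{otherwise.}
\end{align*}
(If $T_p(J)=0$, both sides vanish.) The same inequalities hold with $p$ and $q$ exchanged. In either case, comparing their sum with Lemma~\ref{lem:onesided} shows that they are equalities.

If $T_p(J)\ne0$, the equality case of Lemma~\ref{lem:density} gives the desired stability. If $T_p(J)=0$, then either $W_{p,d_p}=0$ or the factor of $V_{d_p}(\{p\})$ indexed by $q$ has dimension one, and there is nothing to prove.
\end{proof}

\section{The propagation principle}\label{sec:propagation}

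\begin{prop}\label{prop:complex}
In Setup~\ref{setup}, the modules $F'_i$ and $F'_{i+1}$ are terms of a subcomplex $F'\subset F$ such that every $F'_p$ is a summand of type $\beta'$ and every $H_p(F')$ has codimension at least $\ell$.
\end{prop}

We first record some consequences of this conclusion, for use in the induction. The quotient $F''=F/F'$ lies in degrees $0,\dots,\ell$, and its homology in positive degrees has codimension at least $\ell$. So $F''$ is acyclic. Also $\Ext^a(H_b(F'),S)=0$ for $a<\ell$ and all $b$, so the dual of $F'$ is exact at $(F'_p)^*$ for $p<\ell$. Since $\beta''\ge d$ and $\beta'\le d$, we obtain the following, where $d_{-1}=-\infty$:
\begin{equation}\label{eq:cycles}
\begin{aligned}
&\text{for $p\ge1$, $F''_p$ has no nonzero cycle of degree less than $d_{p+1}$;}\\
&\text{for $p<\ell$, $(F'_p)^*$ has no nonzero cocycle of degree less than $-d_{p-1}$.}
\end{aligned}
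\end{equation}
In particular,
\begin{equation}\label{eq:kernels}
\begin{aligned}
W'_p&=\ker\bigl(W_{p,d_p}\to F''_{p-1}\bigr)&&(i+2\le p\le\ell),\\
(W'_p)^\perp&=\ker\bigl(W_{p,d_p}^*\to(F'_{p+1})^*\bigr)&&(0\le p<i).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
In the first three steps we assume that $n=\ell$ and use the notation of \S\ref{sec:balance}. By (M2) and the injectivity of $\mu^*$ on forms, we have:
\begin{enumerate}
\item[($*$)] If $j'\le j$ and no entry of $f$ lies in $[j',j]$, then every nonzero form in $S_{j-j'}$ induces a nonzero map $V_j\to V_{j'}$.
\end{enumerate}

\emph{Step 1: extending to the right.} Put $p=i+2$. If $p\le\ell$, let $F'_p$ be the summand determined by the space $W'_p$ of Lemma~\ref{lem:constant}. Otherwise let $F'_p=F_p$. We claim that $\phi(F'_p)\subset F'_{i+1}$.

Take a generator $y\in W_{p,j}$ of $F'_p$. If $j<d_p$, use $J=\varnothing$; then $y\otimes V_j\subset Z_2(Q)$ by \eqref{eq:empty}, provided that $j\ge d_{i+1}$. (If $j<d_{i+1}$, then $y$ maps to zero in $F''_{i+1}$ by degrees.) If $j=d_p$ and $y\in W'_p$, use $J=\{p\}$. The proof of Lemma~\ref{lem:onesided} shows that $Z_2(Q)$ contains all summands of $E_2(Q)$ other than $T_p(J)$. So it contains its projection $U_p(J)$, and again $y\otimes V_j\subset Z_2(Q)$.

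In both cases the first differential of the spectral sequence kills $y\otimes V_j$. This differential is induced by $F_p\to F''_{i+1}$. The generators of $F''_{i+1}$ have degree at least $d_{i+1}$, and no entry of $f^J$ lies in $[d_{i+1},j]$. By ($*$), every coordinate of the image of $y$ in $F''_{i+1}$ is zero.

\emph{Step 2: extending to the left.} Suppose that $p=i-1\ge0$, and let $F'_p$ be the summand determined by $W'_p$. We claim that $\phi(F'_i)\subset F'_p$.

The summand $F'_p$ is the common kernel of the projections $\eta\colon F_p\to S(-j')$ given by two kinds of linear functionals: those on $W_{p,j'}$ with $j'>d_p$, and those on $W_{p,d_p}$ that vanish on $W'_p$. For the first kind use $J=\varnothing$, so that $B_{-1}(G)=0$. For the second use $J=\{p\}$, so that $B_{-1}(G)=W'_p\otimes V_{d_p}$. In both cases $\eta$ kills $B_{-1}(G)$.

Let $y$ be a generator of $F'_i$, of degree $j\le d_i$. If $j<j'$, then $\eta\phi(y)=0$. Otherwise no entry of $f^J$ lies in $[j',j]$, the space $y\otimes V_j$ has weight $0$, and the first differential carries it into $B_{-1}(G)$. So the form $\eta\phi(y)$ induces the zero map $V_j\to V_{j'}$, and it vanishes by ($*$).

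Step 1 reproduces Setup~\ref{setup} with $i+1$ in place of $i$ when $i+1<\ell$, and Step 2 does so with $i-1$ when $i>0$. Repeating Step 1 to the right and Step 2 to the left, we obtain a subcomplex $F'$ of type $\beta'$.

\emph{Step 3: the homology of $F'$.} Apply \S\ref{sec:balance} afresh, with $i=0$ and the summands $F'_0,F'_1$ just found. Now $I=I^+$. Fix $J\subset I$. By \eqref{eq:weights}, the weights of $F'$ are at least $0$, those of $F'/G$ are at least $2$, and those of $F''$ are at most $2$. Hence $\HH_w(F',f^J)=0$ for $w<0$. By \eqref{eq:vanish},
\[
\HH_w(F',f^J)\cong\HH_{w+1}(F'',f^J)=0\qquad\text{for }w\ge2.
\]
By Lemma~\ref{lem:onesided}, $\HH_0(F',f^J)=\HH_0(G,f^J)=0$. The remaining group $\HH_1(F',f^J)$ vanishes by \eqref{eq:chi}.

Thus $\HH_*(F',f)=0$ at every vertex $f$ of a unit cube in $\ZZ^I$. Using \eqref{eq:euler} in one coordinate at a time, we get the same vanishing for all $f\in\ZZ^I$. Taking $\cL_f$ sufficiently ample shows that $\mu^*\widetilde{F'}$ is exact. Since $\mu$ is faithfully flat, the homology of $F'$ has finite length. This settles the case $n=\ell$.

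\emph{Step 4: induction on $n$.} Let $n>\ell$. If the subcomplex exists after a field extension, then \eqref{eq:kernels} shows successively that its terms are defined over $k$. So we may assume that $k$ is infinite.

Choose an infinite set $\Omega$ of pairwise nonproportional linear forms that avoid all associated primes of the modules $H_p(F)$ other than $\mm$. For $\lambda\in\Omega$, the module $H_p(F/\lambda F)$ is an extension of a finite length module by $H_p(F)/\lambda H_p(F)$. Hence $F/\lambda F$ satisfies Setup~\ref{setup} over $S/\lambda$. By induction we get a subcomplex $F'(\lambda)\subset F/\lambda F$, with quotient $F''(\lambda)$, given by subspaces $W'_p(\lambda)\subset W_{p,d_p}$. We show that these subspaces do not depend on $\lambda$, working outward from $p=i,i+1$.

Let $i+2\le p\le\ell$, and suppose that the claim holds for $p-1$. Then $F''_{p-1}$ is defined over $S$, and $\phi$ induces a map $\psi\colon W_{p,d_p}\to F''_{p-1}$. We claim that for distinct $\lambda,\lambda'\in\Omega$,
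\begin{equation}\label{eq:sym}
W'_p(\lambda)=\psi^{-1}\bigl((\lambda,\lambda')F''_{p-1}\bigr).
\end{equation}
By \eqref{eq:kernels}, the left side is $\psi^{-1}(\lambda F''_{p-1})$. Suppose that $\psi(y)=\lambda'z$ in $F''(\lambda)_{p-1}$. Since $\lambda'$ is a nonzerodivisor on $S/\lambda$, the element $z$ is a cycle. Its degree is $d_p-1$, so $z=0$ by \eqref{eq:cycles}. This proves \eqref{eq:sym}. The right side of \eqref{eq:sym} is symmetric in $\lambda$ and $\lambda'$, so $W'_p(\lambda)=W'_p(\lambda')$.

For $p<i$, use the map $\psi\colon W^*_{p,d_p}\to(F'_{p+1})^*$ instead. Now $z$ is a cocycle of degree $-d_p-1$ in the dual of $F'(\lambda)_{p+1}$, so it again vanishes by \eqref{eq:cycles}. The same argument shows that $W'_p(\lambda)^\perp$ is independent of $\lambda$.

The spaces $W'_p$ define summands $F'_p\subset F_p$. The entries of each map $F'_{p+1}\to F''_p$ are divisible by every $\lambda\in\Omega$, so they vanish, and $F'$ is a subcomplex. Finally, $H_p(F')/\lambda H_p(F')$ embeds in $H_p(F'(\lambda))$, whose dimension is at most $n-1-\ell$. So $H_p(F')$ has dimension at most $n-\ell$.
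\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
The resolution of a cleanly embedded submodule supplies the summands. Conversely, suppose that they are given. Then Setup~\ref{setup} holds with $F=F^M$ and $d=d^t$, because each of $d^0,\dots,d^t$ has length at least $\ell(d^t)$. Let $F'$ be the subcomplex of Proposition~\ref{prop:complex}. Since $F$ and $F''$ are acyclic, so is $F'$, and $H_0(F')\to M$ is injective. The complex $F'$ is minimal and termwise split in $F$. So $H_0(F')$ is cleanly embedded, with diagram $\beta'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:filtration}}\label{sec:proof}

\begin{lemma}\label{lem:unique}
Let $A,B\subset M$ be cleanly embedded submodules whose diagrams are the partial sums of \eqref{eq:BS} up to $t$ and $t'$ respectively, where $t\le t'$. Then every endomorphism of $M$ carries $A$ into $B$. In particular $A\subset B$, with equality if $t=t'$.
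\end{lemma}

\begin{proof}
If $t'=s$, then $B=M$. Otherwise $\beta(M/B)=\beta(M)-\beta(B)\ge d^{t+1}$, and Lemma~\ref{lem:hom} shows that every map $A\to M/B$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Choose $i$ with $d_{i+1}$ finite and $d_{i+1}\le e_i$. For $p=i,i+1$ let $F'_p\subset F^M_p$ be the summand generated in degrees at most $d_p$. Since $d_p<e_p$ for these $p$, its generators are counted by column $p$ of $c_0\pi_{d^0}+\dots+c_t\pi_{d^t}$. By minimality, $\phi(F'_{i+1})$ involves only generators of $F^M_i$ of degree less than $d_{i+1}\le e_i$, and these lie in $F'_i$. Theorem~\ref{thm:prop} gives $M'$, and Lemma~\ref{lem:unique} gives uniqueness.

(2) Let $M''=M/M'$, so that $\beta(M'')\ge e$. We show that $\Ext^1(M'',M')_0=0$. If $e_1=\infty$, then $M''$ is free. Suppose that $d_n<\infty$. Then $M'$ has finite length and vanishes in degrees greater than $d_n-n$. If $d_n-n<e_1$, there is no nonzero map $F^{M''}_1\to M'$; this is the argument of \cite{EES}.

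For the remaining case, note that $(F^{M'})^*(-n)$ resolves $(M')^\vee$. Its $k$-dual is a graded injective resolution of $M'$ whose term in cohomological degree $1$ vanishes in degrees greater than $d_{n-1}-n$. If $d_{n-1}-n<e_0$, then $M''$ has no nonzero map to this term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filtration}]
The submodules attached to the gaps are nested, by Lemma~\ref{lem:unique}. Each is cleanly embedded in $M$, hence in the next one. So the diagram of each quotient is the difference of two partial sums.
\end{proof}

\section{Beyond Theorem~\ref{thm:main}: the converses}\label{sec:beyond}

If $d<e$ is not a gap and $\ell=\ell(d)$, then
\begin{equation}\label{eq:interlace}
d_0\le e_0<d_1\le e_1<\dots<d_\ell\le e_\ell.
\end{equation}
In particular $\ell(e)\ge\ell-1$. We write $\Delta(d,e)=\{p:d_p<e_p\}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) For each $p\in\Delta(d,e)$ we choose a module $N_p$ with the following properties:
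\begin{itemize}
\item $\beta_{p,d_p}(N_p)\ne0$, and deleting this entry leaves a diagram $\ge e$;
\item no pure module of type $d$ has a nonzero map to $N_p$.
\end{itemize}
If $p<\ell$, let $N_p$ be pure of type $(e_0,\dots,e_{p-1},d_p,a,a+1,\dots)$, where $a\gg0$ and the sequence has length $\ell(e)$. If $p=\ell$ and $d_\ell>d_0+\ell$, let $N_p$ be pure of type $(d_\ell-\ell,\dots,d_\ell-1,d_\ell)$. In both cases the type is strictly greater than $d$, and the two properties follow from \eqref{eq:interlace} and Lemma~\ref{lem:hom}.

If $p=\ell$ and $d_\ell=d_0+\ell$, then $\ell<n$ by hypothesis, and $e_q=d_q$ for $q<\ell$. Let $N_p$ be the ideal $(x_1,\dots,x_{\ell+1})$, twisted so that it is generated in degree $d_0$. Its resolution is linear of length $\ell$. It is torsion-free, whereas pure modules of type $d$ are torsion.

Choose rational $y_p>0$ such that $E=\sum y_p\beta(N_p)-\pi_d$ vanishes in the positions $(p,d_p)$ with $p\in\Delta(d,e)$. Then $E\ge e$. It follows that $E=\sum_{g\ge e}z_g\pi_g$ for finitely many rational numbers $z_g$. To see this, take a chain from $e$ to $(a,a+1,\dots,a+\ell(e))$, with $a\gg0$, that raises one entry by one at each step. Continue it by replacing the last finite entry by $\infty$ until the length is $0$. At each step, subtract the multiple of the current pure diagram that clears the position being left. If $e_n<\infty$, then $E$ satisfies the Herzog--K\"uhl equations of order $n$, so only sequences of length $n$ are needed.

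We now have
\[
\sum_py_p\beta(N_p)+\pi_e+\sum_g|z_g|\pi_g=\pi_d+\Bigl(\pi_e+\sum_g(z_g+|z_g|)\pi_g\Bigr).
\]
A multiple of the left side is the diagram of a direct sum $M$ of copies of the $N_p$ and of pure modules of types $\ge e$. No pure module of type $d$ maps nontrivially to $M$. The diagram in parentheses has a decomposition beginning with $e$, so that of $M$ begins with $d,e$. If $e_n<\infty$, all the summands of $M$ have finite length.

(2) Let $P$ be pure of type $d$. We first find a module $C$ with $\beta(C)\ge e$ and $\Ext^1(C,P)_0\ne0$. Since \eqref{eq:split} fails, $e_1$ is finite.

If $d_n=\infty$, then $P$ is nonzero in all large degrees. Choose a nonzero form $h$ of large degree that annihilates $P$, and put $C=(S/h)(-e_0)$. Then $\Ext^1(C,P)_0=P_{e_0+\deg h}\ne0$.

If $d_n<\infty$, then $e_0\le d_{n-1}-n$ and $e_1\le d_n-n$. Put $C=\coker(F^P_n\to F^P_{n-1})(n)$. Then $\beta(C)\ge e$, and
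\[
\Ext^1(C,P)_0=\Ext^n(P,P)_{-n}=(P^\vee\otimes_SP)_0.
\]
This space is dual to $\Hom(P,P)_0\ne0$. When $e_n<\infty$, replace $C$ by $C/C_{\ge a}$ with $a\gg0$. This has finite length and retains both properties.

Add to $C$ a pure module of type $e$, and take a nonsplit extension $0\to P\to M\to C\to0$. The connecting maps $\Tor_{p+1}(C,k)\to\Tor_p(P,k)$ vanish by degrees. So $P$ is cleanly embedded, and the decomposition of $M$ begins with $d,e$. By Lemma~\ref{lem:unique}, any summand of $M$ with diagram $\beta(P)$ would equal $P$.
\end{proof}

For Theorem~\ref{thm:rays} we need examples that use no further degree sequences. We obtain them by modifying the construction of pure resolutions in \cite[\S5]{ES}: we add one factor $\PP^1$, polarized by a line bundle of high degree.

\begin{lemma}\label{lem:oneposition}
Suppose that $d<e$ and $\Delta(d,e)=\{p\}$ with $p\ge1$. Put $r=d_p-d_{p-1}$. There is a module $N$ with $\beta(N)=y\pi_d+z\pi_e$ and $y>0$ that has the following property. If $L\subset F^N_p$ is the summand generated in degree $d_p$, then $(F^N_{p-1})^*\to L^*$ has image $\mm^rL^*$.
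\end{lemma}

\begin{proof}
We may assume that $d_0=0$. We may also assume that $k$ is algebraically closed, since an example over $\bar k$ is defined over a finite extension of $k$, from which we can restrict scalars. Let $0=a_0<\dots<a_b=m$ be the integers that occur in $d$ or $e$. Thus $a_q=d_q$ for $q\le p$, and $b=\ell(e)+1$ is either $\ell(d)$ or $\ell(d)+1$.

We recall the construction of \cite[\S5]{ES}. Let $Y=\prod_{q=0}^{b-1}\PP^{a_{q+1}-a_q-1}$, of dimension $m-b$. Take $m$ generic multilinear forms on $Y$, and let $T$ be the polynomial ring in their coefficients. Twist their Koszul complex by $\cL=\cO(a_0,\dots,a_{b-1})$ and push forward to $\Spec T$. The result is a complex $P$ with terms
\[
P_q=K_q\otimes T(-a_q),\qquad K_q={\textstyle\bigwedge^{a_q}}k^m\otimes H^{a_q-q}\bigl(Y,\cL(-a_q,\dots,-a_q)\bigr)\ne0\qquad(0\le q\le b).
\]
It is exact off the locus $\Sigma$ where the forms have a common zero, and $\Sigma$ has codimension at least $b$.

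Each linear map $T_1\to S_1$ specializes the transpose of $P_p\to P_{p-1}$ to a map $K_{p-1}^*\to K_p^*\otimes S_r$. \emph{We claim that the images of these maps span $K_p^*\otimes S_r$.}

Write $Y=\PP^{r-1}\times Y'$, where $\PP^{r-1}$ is the factor with index $p-1$. The forms are given by an $r\times m$ matrix $\Theta$ with entries in $T_1\otimes H^0(Y',\cO(1,\dots,1))$. Pushing forward along $\PP^{r-1}$ first gives a complex of the Eagon--Northcott family, in which the map $\bigwedge^{a_p}k^m\to\bigwedge^{a_{p-1}}k^m$ is contraction with $\bigwedge^r\Theta$ \cite[\S A2.6]{Eis}. The differential $P_p\to P_{p-1}$ is the induced map on the cohomology of $Y'$.

Specialize $\Theta$ to be zero outside a set $A$ of $r$ columns, and diagonal in those columns, with entries $\lambda_1\sigma_1,\dots,\lambda_r\sigma_r$. Here $\lambda_j\in S_1$, and $\sigma_j$ is a multilinear form on $Y'$. If $\omega_A$ is the corresponding basis vector of $\bigwedge^r(k^m)^*$, the transposed map becomes
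\[
\omega\otimes\eta\longmapsto\pm(\omega\wedge\omega_A)\otimes\sigma_1\cdots\sigma_r\eta\otimes\lambda_1\cdots\lambda_r.
\]
On each factor of $Y'$, the two cohomology groups involved are both $H^0$ or both top cohomology. So multiplication is surjective on their duals, and the claim follows.

Now take $\delta\gg0$ and a general linear map $\nu\colon T_1\to S_1\otimes H^0(\PP^1,\cO(\delta))$. Specializing $P$ along $\nu$ and twisting by $\cO(\delta d_p)$ gives a complex $\mathcal P$ on $\Spec S\times\PP^1$ with terms
\[
K_q\otimes S(-a_q)\boxtimes\cO\bigl(\delta(d_p-a_q)\bigr).
\]
On $\PP^1$ these have only $H^0$ for $q\le p$, and only $H^1$ for $q>p$. So the derived pushforward to $\Spec S$ is represented by a minimal free complex $F$ of length $\ell(d)$, whose generators lie in the positions $(q,d_q)$ and $(q,e_q)$.

At each point of $(\Spec S\setminus\{0\})\times\PP^1$, the value of $\nu$ can be any point of $\Spec T$. By a dimension count, $\mathcal P$ is therefore exact off the union of $\{0\}\times\PP^1$ and a set of codimension at least $b$. So the homology of $F$ has codimension at least $b-1=\ell(e)$. If $b=\ell(d)+1$, the acyclicity lemma applies to $F$. If $b=\ell(d)$, it applies to $\mathcal P$, and then $F$ is acyclic because it is the derived pushforward of a sheaf. Put $N=H_0(F)$. The Herzog--K\"uhl equations show that $\beta(N)=y\pi_d+z\pi_e$, and $y>0$ because $L=K_p\otimes S(-d_p)\ne0$.

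Finally, compose
\[
L\longrightarrow F_{p-1}=K_{p-1}\otimes H^0(\cO(\delta r))\otimes S(-d_{p-1})
\]
with evaluation at a point of $\PP^1$. The result is the specialization of $P_p\to P_{p-1}$ along the value of $\nu$ at that point. The values of $\nu$ at $\delta+1$ fixed points are independent general maps $T_1\to S_1$. Since $\delta\gg0$, the claim shows that $F_{p-1}^*\to L^*$ has image $\mm^rL^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
$(2)\Rightarrow(1)$. If $A\subset B\subset M$, and both $A\subset M$ and $B/A\subset M/A$ are cleanly embedded, then so is $B\subset M$. By Corollary~\ref{cor:filtration} we may therefore assume that there are no gaps. Then all steps have the same type. Indeed, since $n\ge2$, a change of type between consecutive steps could only be from L to R, which is excluded. If the steps are free, then $M$ is free and the assertion is clear. Type L reduces to type R by passing to $M^\vee$.

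Suppose then that every $d^t$ has the form $(a,\dots,a+n-1,*)$, and let $N=H^0_\mm(M)$. By local duality, $N^\vee$ is the cokernel of $(F^M_{n-1})^*(-n)\to L:=(F^M_n)^*(-n)$. Its relations have degree $1-a$, and it vanishes in degrees greater than $-a$. Hence $N^\vee=L/L_{>-a}$, which is a direct sum of twists of modules $S/\mm^r$. So $N$ is a direct sum of pure modules, with one of type $(a,\dots,a+n-1,j)$ for each generator of $F^M_n$ of degree $j$.

Comparing the last columns shows that $\beta(N)$ is the sum of the terms of length $n$ in the decomposition of $M$. At most one term remains. The connecting maps $\Tor_{p+1}(M/N,k)\to\Tor_p(N,k)$ vanish: for $p<n$ the source lies in degrees greater than $a+p$, and for $p=n$ it is zero. So $N$ is cleanly embedded, and $M$ realizes its decomposition.

$(1)\Rightarrow(2)$. By Lemma~\ref{lem:unique}, a filtration realizing the decomposition is stable under idempotent endomorphisms. A nonzero summand of a pure module is pure of the same type. So (1) has the following consequence.
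\begin{enumerate}
\item[($**$)] If $\beta(N)$ lies in the linear span of the $\pi_{d^t}$, then each nonzero summand of $N$ realizes its decomposition, and that decomposition involves only the sequences $d^t$.
\end{enumerate}
Indeed, $D-\varepsilon\beta(N)$ is a positive combination of the $\pi_{d^t}$ for small rational $\varepsilon>0$. Hence $N$ is a summand of a module whose diagram is a multiple of $D$.

Let $d<e$ be any two members of the chain for which $d\gap e$ fails. For $p\in\Delta(d,e)$, let $g^p$ be obtained from $e$ by replacing $e_p$ with $d_p$. This is a degree sequence by \eqref{eq:interlace}. For suitable $y_p>0$, the diagram $\sum y_p\pi_{g^p}-\pi_d$ is supported in the positions $(q,e_q)$. It satisfies the Herzog--K\"uhl equations of order $\ell(e)$, so it is a multiple of $\pi_e$. Applying ($**$) to a suitable sum of pure modules of the types $g^p$, we see that \emph{every $g^p$ belongs to the chain}.

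This rules out a step $d^t<d^{t+1}$ of type L followed by one of type R. For in that case $d^t\gap d^{t+2}$ fails, and the sequence $g^0$ attached to this pair is not comparable with $d^{t+1}$.

Now let $d<e$ be a step that is neither a gap nor free. Then $\Delta(d,e)$ has a single element $p$, since otherwise the $g^p$ would lie strictly between $d$ and $e$.

Suppose that $p\ge1$, and take $N$ from Lemma~\ref{lem:oneposition}. By ($**$), $N$ has a cleanly embedded submodule with diagram $y\pi_d$. Let $F'$ be its resolution. Then $F'_p=L$, and the cokernel of $(F'_{p-1})^*\to(F'_p)^*$ is $L^*/\mm^rL^*$. Since $(F')^*$ is a resolution, this cokernel would be torsion-free if $p<\ell(d)$. So $p=\ell(d)$, and $(F')^*$ resolves $L^*/\mm^rL^*$. As $S/\mm^r$ is pure of type $(0,r,r+1,\dots,r+n-1)$, we conclude that $p=n$ and that the step has type R.

If $p=0$, then $d$ and $e$ have the same length $\ell\ge1$. The duality $\Ext^\ell(-,S)$ on Cohen--Macaulay modules of codimension $\ell$ reverses minimal resolutions, and it exchanges the submodule and the quotient in a filtration realizing a two-term decomposition. Apply Lemma~\ref{lem:oneposition} to $(-e_\ell,\dots,-e_0)<(-d_\ell,\dots,-d_0)$, and apply ($**$) to the dual of the resulting module. The previous paragraph then shows that this reversed step has type R. So $d<e$ has type L.
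\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
The quotients in Corollary~\ref{cor:filtration} are nonzero, and their numbers of minimal generators add up to that of $M$. This bounds the number of gaps. The lengths of the $d^t$ decrease weakly from the projective dimension of $M$ to its codimension. By \eqref{eq:interlace}, they drop by at most one at a step that is not a gap.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:question}]
The chain of $D'$ is $(0,1,2,3,5,6)<(0,1,3,4,5,6)$. It has a gap at $i=2$, so Corollary~\ref{cor:filtration} applies.

For $D$ we count dimensions, as one does for general representations of quivers \cite{Sch}. Let $\mathcal A$ be the affine space of maps
\[
\phi\colon F_1=S(-1)^{15m}\oplus S(-2)^{10m}\longrightarrow F_0=S^{11m}.
\]
A map presenting a module with diagram $mD$ is injective in degrees at most $2$ and surjective in degree $3$. These are open conditions, and they give the cokernel the Hilbert function $(11m,18m,11m)$. No degree occurs in two columns of $D$. So semicontinuity of Betti numbers shows that the maps with $\beta(\coker\phi)=mD$ form a dense open subset of $\mathcal A$.

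Let $M=\coker\phi$ be such a module, and let $N\ne0$ be a cleanly embedded submodule with a pure resolution. It gives summands $F'_0\subset F_0$ and $F'_1\subset F_1$ with $\phi(F'_1)\subset F'_0$. Write $\hom$ for the dimension of the space of maps of degree $0$. Pairs of summands with these graded ranks form a variety of dimension $\hom(F'_0,F''_0)+\hom(F'_1,F''_1)$, and each pair imposes $\hom(F'_1,F''_0)$ independent linear conditions on $\phi$. So the maps that admit such a pair form a set of dimension at most $\dim\mathcal A+\chi$, where
\begin{align*}
\chi&=\hom(F'_0,F''_0)+\hom(F'_1,F''_1)-\hom(F'_1,F''_0)\\
&=\beta_{0,0}(N)\dim(M/N)_0-\beta_{1,g_1}(N)\dim(M/N)_{g_1},
\end{align*}
and $g$ is the type of $N$. There are four possible types. In the table, $j$ is a positive integer, and its bound comes from column $1$ of $mD$.
\[
\begin{array}{c|c|c|c|c}
g&\text{Betti numbers}&\text{Hilbert function}&\text{bound}&\chi/j\\ \hline
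(0,1,3,5)&j\,(8,15,10,3)&j\,(8,9,3)&j\le m&71j-182m\\
(0,1,4,5)&j\,(3,5,5,3)&j\,(3,4,3)&j\le3m&11j-57m\\
(0,2,3,5)&j\,(1,5,5,1)&j\,(1,3,1)&j\le2m&4j-44m\\
(0,2,4,5)&j\,(3,10,15,8)&j\,(3,9,8)&j\le m&71j-77m
\end{array}
\]
In each of these finitely many cases $\chi<0$. So the cokernel of a general $\phi$ has no such submodule.
\end{proof}

\end{document}
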